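\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts, amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of generic Torelli]{A short proof of the generic Torelli theorem for log Calabi--Yau threefolds with a toric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lutz's generic Torelli theorem for log Calabi--Yau threefolds obtained from a toric pair by blowing up points and smooth rational curves. Wherever a center meets a double curve of the boundary, we construct a $3$-chain whose period is the logarithm of the coordinate of the meeting point. These chains recover both the centers and the action of parallel transport on integral cohomology. The proof needs no Mori theory and no Hodge theory of the boundary.
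\end{abstract}
\maketitle

\section{Introduction}
By a \emph{log Calabi--Yau pair} $(Y,D)$ we mean a complex projective manifold $Y$ and a reduced simple normal crossings divisor $D\in|-K_Y|$. The Torelli problem asks whether the mixed Hodge structure of $U=Y\setminus D$ determines the pair. Lutz~\cite[Conjecture~1.1]{Lutz} proposed that two fibers of a family of such pairs should be isomorphic whenever parallel transport identifies the mixed Hodge structures on the middle cohomology of their interiors. For surfaces this follows from work of Gross--Hacking--Keel~\cite{GHK} and McMullen~\cite{McMullen}, with earlier cases due to Looijenga~\cite{Looijenga}. In dimension three, Aguilar--Green--Griffiths~\cite{AGG} have a generic Torelli theorem for cubic threefolds with a smooth anticanonical surface.

The subject of this paper is the following theorem of Lutz~\cite[Theorem~1.2]{Lutz} on iterated blowups of toric threefolds. Toric models and families are defined in Section~\ref{sec:pairs}.

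\begin{theorem}[Corollary~\ref{cor:main}]\label{thm:main}
Let $(\cY,\cD)\to B$ be a family of three-dimensional log Calabi--Yau pairs, and put $\cU=\cY\setminus\cD$. Let $\gamma$ be a path from $b_1$ to $b_2$ for which the parallel transport
\[
\gamma_*\colon H^3(\cU_{b_1},\ZZ)\to H^3(\cU_{b_2},\ZZ)
\]
is an isomorphism of mixed Hodge structures. Assume that
\begin{enumerate}
\item $(\cY_{b_1},\cD_{b_1})$ has a toric model whose one-dimensional centers are smooth rational curves;
\item $b_1$ and $b_2$ are very general.
\end{enumerate}
Then $\gamma_*$ is induced by an isomorphism of pairs $(\cY_{b_1},\cD_{b_1})\cong(\cY_{b_2},\cD_{b_2})$.
\end{theorem}

The only earlier proof that we know is the one in \cite{Lutz}. It constructs a toric model of the second fiber by comparing nef and effective cones, applying Mori's classification of extremal contractions~\cite{Mori}, and invoking the characterization of toric pairs in~\cite{BMSZ}. It then locates the centers by means of extension classes of mixed Hodge structures~\cite{Carlson}, the Hodge theory of type III surfaces~\cite{FS}, the marked period points of~\cite{GHK}, and two spectral sequences. We replace the first part by a countability argument, and the second by the integration of the volume form over explicit chains. From Hodge theory we need only that this form spans $F^3H^3(U,\CC)$. The other tools are Hilbert schemes, the Thom isomorphism, and the formulas of Stokes and Cauchy.

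Several ideas are borrowed. The plan of translating by the torus and then matching the centers one by one comes from \cite{GHK} and \cite[Proposition~4.5]{Lutz}. That a smooth rational curve is determined in its class by its boundary points is \cite[Lemma~4.6]{Lutz}; we include a proof. Our chains are threefold versions of the tubes capped by discs that compute periods of anticanonical surfaces (see \cite{Looijenga} and \cite[Section~3]{Friedman}). They are also close to the tropical cycles of Ruddat--Siebert~\cite{RS}, whose periods are logarithms of monomials. The countability argument is of a standard kind, and \cite[Lemma~4.10]{Lutz} uses one for cones.

\subsection{Remarks on the statement}
In (2), each of $b_1,b_2$ is required to avoid a countable union of proper closed subvarieties of $B$, which depends only on the family. The conclusion concerns the whole group $H^3(U,\ZZ)$, including its torsion. The centers need not be in general position: they may meet, or lie in earlier exceptional divisors.

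We make explicit two conventions that are implicit in the proof of \cite[Lemma~4.10]{Lutz}. First, $B$ is locally irreducible in the analytic topology, for instance smooth or normal. This is needed there to move paths off subvarieties. (On a reducible base, (2) would say nothing, since one can attach constant families at $b_1$ and $b_2$.) Second, the morphism $\cY\to B$ is projective. Remark~\ref{rem:projective} explains how to drop the second convention.

The paper \cite{Lutz} also contains a Torelli theorem for type III surfaces, and a criterion for isomorphism in terms of cones. We neither use nor reprove these.

\subsection{Outline}
Section~2 fixes notation and describes an interior blowup in coordinates. In Section~3 we construct the chains, which we call thimbles, compute their periods, and show that they detect cohomology classes. In Section~4 we first prove Torelli, with no genericity assumption, for families in which the whole toric model varies along with the pair. We then reduce Theorem~\ref{thm:main} to that case.

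\section{Preliminaries}
Homology and cohomology have integer coefficients unless we indicate otherwise.

\subsection{Log Calabi--Yau pairs}\label{sec:pairs}
\begin{definition}
An \emph{interior blowup} of a log Calabi--Yau pair is the blowup of a smooth center which has simple normal crossings with the boundary, such that the exceptional divisor has discrepancy $0$. The new boundary is the strict transform of the old one. A \emph{toric model} of $(Y,D)$ is a sequence of interior blowups
\begin{equation}\label{eq:tower}
(Y,D)=(Y^n,D^n)\to\dots\to(Y^0,D^0)=(\bar Y,\bar D),
\end{equation}
where $\bar Y$ is a smooth projective toric variety and $\bar D$ is its toric boundary. In dimension three, we call the model \emph{rational} if its one-dimensional centers are rational curves.
\end{definition}

We write $Z_k\subset Y^{k-1}$ for the $k$-th center and $E_k\subset Y^k$ for its exceptional divisor. We may and do assume that each $Z_k$ is connected, of codimension at least two.

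\begin{definition}
Let $B$ be a connected, locally irreducible algebraic variety or analytic space.
\begin{itemize}
\item A \emph{family} $(\cY,\cD)\to B$ is a smooth projective morphism with a relative simple normal crossings divisor, whose fibers are log Calabi--Yau pairs. It is topologically locally trivial, so a path $\gamma$ in $B$ defines \emph{parallel transport} $\gamma_*$ on the cohomology of the fibers of $\cU=\cY\setminus\cD$.
\item Suppose that $B$ is smooth. A \emph{simultaneous toric model} is a sequence of blowups $\cY\to\dots\to\bar Y\times B$ which restricts to a toric model of every fiber. We require each center to be smooth over $B$ and to lie in the same boundary components on all fibers.
\end{itemize}
\end{definition}

\subsection{Log Calabi--Yau threefolds}\label{sec:local}
Fix a toric model \eqref{eq:tower} in dimension three. If $Z_k$ lies in exactly $m$ components of $D^{k-1}$, the discrepancy of $E_k$ is $\operatorname{codim}Z_k-1-m$. So $Z_k$ is either a point on exactly two components, or a curve which lies in one component and crosses the others transversely, away from the triple points.

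\begin{definition}
A \emph{contact point of level $k$} is a point of $Z_k$ which lies on a double curve of $D^{k-1}$. Contact points of different levels count as distinct, even if they have the same image in $\bar Y$.
\end{definition}

Put $U^k=Y^k\setminus D^k$, and let $T=U^0$ be the torus. We have open inclusions
\[
T=U^0\subset U^1\subset\dots\subset U^n=U,
\]
and $U^k\setminus U^{k-1}$ is the smooth hypersurface $E_k^\circ=E_k\setminus D^k$.

A contact point of level $k$ is the center of a polydisc $P\subset Y^{k-1}$ with coordinates $(u,v,w)$ in which
\[
D^{k-1}=\{uv=0\},\qquad Z_k=\{u=w=0\}\quad\text{or}\quad Z_k=\{u=v=w=0\}.
\]
Let $V$ be the part of $U^k$ lying over $P$. Set $w'=w/u$, and set $v'=v$ if $Z_k$ is a curve and $v'=v/u$ if $Z_k$ is a point. Removing the strict transform of $\{u=0\}$ from the blowup of $P$ leaves the chart with coordinates $(u,v',w')$, and $V$ is the subset $v'\neq0$ of this chart. Scaling $u$ to zero retracts $V$ onto $V\cap E_k=\{u=0\}$, which is the product of $\CC$ with a punctured disc or with $\CC^\times$. Hence there are homotopy equivalences
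\begin{equation}\label{eq:local}
V\simeq S^1,\qquad V\setminus E_k=P\setminus D^{k-1}\simeq S^1\times S^1.
\end{equation}
The standard charts of the blowup also show the following.
\begin{enumerate}[(a)]
\item Each double curve of $D^k$ maps isomorphically to a double curve of $\bar D$. The map $Y^k\to\bar Y$ is a local isomorphism at all but finitely many of its points.
\item A component $S$ of $D^{k-1}$ is unchanged by the $k$-th blowup if $Z_k$ is a curve in $S$. Otherwise it is blown up at those contact points of level $k$ which lie on it.
\item If $Z_k$ is a point, then $E_k^\circ=V\cap E_k$. If $Z_k$ is a curve, then $E_k^\circ$ is a bundle of affine lines over the complement in $Z_k$ of the contact points of level $k$.
\end{enumerate}

\subsection{The volume form}
Let $M$ be the character lattice of $T$, and choose a basis $t_1,t_2,t_3$. Put
\[
\Omega=\frac1{(2\pi i)^3}\,\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\wedge\frac{dt_3}{t_3},
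\]
and orient the compact torus $T_c=(S^1)^3\subset T$ so that $\int_{T_c}\Omega=1$. Since all discrepancies vanish, $\Omega$ extends to a nowhere vanishing section of $\Omega^3_{Y^k}(\log D^k)$ for each $k$. In particular, it is holomorphic on $U$.

\begin{lemma}\label{lem:form}
In a family of threefolds with a simultaneous toric model, if $\gamma_*$ preserves $F^3H^3(U,\CC)$, then $\gamma_*[\Omega]=[\Omega]$.
\end{lemma}
\begin{proof}
For any simple normal crossings divisor $D$ on a smooth projective threefold $Y$, we have $F^3H^3(Y\setminus D,\CC)=H^0(Y,\Omega^3_Y(\log D))$ by \cite[Corollaire~3.2.13]{Deligne}. In our case this is the line spanned by $\Omega$, so $\gamma_*[\Omega]$ is a multiple of $[\Omega]$. The cycle $T_c$ lies in every fiber, and pairing with it shows that the factor is $1$.
\end{proof}

\section{Periods of toric models}
\subsection{Thimbles}
Let $p$ be a contact point of level $k$. Choose a basis $x,y,z$ of $M$ such that $\CC^2_{x,y}\times\CC^\times_z$ is a toric chart of $\bar Y$ and $p$ lies over $\{x=y=0\}$. We order $x,y$ so that $Z_k$ lies in the strict transform of $\{x=0\}$, and we always label the coordinates on $P$ so that this strict transform is $\{u=0\}$. Inverting $z$ if necessary, we have
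\[
(2\pi i)^3\,\Omega=\frac{dz}{z}\wedge\frac{dx}{x}\wedge\frac{dy}{y}.
\]
Write $z_p\in M$ for the character $z$, and call $q_p=z(p)\in\CC^\times$ the \emph{position} of $p$. Let
\[
\sigma_p=\{|x|=|y|=1,\ z=1\}\subset T_c,
\]
oriented by $(\arg x,\arg y)$. Poincar\'e duality on $T_c$ identifies $H_2(T)$ with $H^1(T_c)=M$, and it takes $[\sigma_p]$ to $z_p$.

We shall slide $\sigma_p$ towards $p$, where the blowup makes it bound. Let $G$ be the disc $\{u=v=0\}\subset P$, and let $P^\circ\subset P$ be the open set on which $Y^{k-1}\to\bar Y$ is a local isomorphism. We identify $P^\circ$ with its image in $\bar Y$. By (a), we can choose a point $a\in G\cap P^\circ$ and a number $\epsilon>0$ such that the bidisc
\[
Q=\{|x|,|y|\leq\epsilon,\ z=z(a)\}
\]
lies in $P^\circ$. Let $\tau\subset Q$ be the torus $|x|=|y|=\epsilon$, oriented like $\sigma_p$. The functions $x/u$ and $y/v$ are units near $Q$, so $\tau$ generates $H_2(P\setminus D^{k-1})$. Put
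\[
\ell=\frac1{2\pi i}\int_p^a\frac{dz}{z},
\]
where the integral is taken within $G$.

\begin{definition}\label{def:thimble}
Let $\lambda\in\CC$ satisfy $e^{2\pi i\lambda}=q_p$. Let $c$ be the $3$-chain
\[
[0,1]\times\sigma_p\to T,\qquad \bigl(s,(x,y,1)\bigr)\mapsto\bigl(\epsilon^sx,\ \epsilon^sy,\ e^{2\pi is(\lambda+\ell)}\bigr),
\]
whose boundary is $\tau-\sigma_p$. By \eqref{eq:local}, there is a smooth $3$-chain $\rho$ in $V$ with boundary $\tau$. The \emph{thimble} of $(p,\lambda)$ is the chain
\[
R(p,\lambda)=c-\rho
\]
in $U^k$. Its boundary is $-\sigma_p$.
\end{definition}

In a simultaneous toric model, the contact points form a finite unramified cover of the base, by transversality. Along a path we can therefore continue $p$ and $\lambda$ uniquely to $p(t)$ and $\lambda(t)$. The basis $x,y,z$ and the torus $\sigma_p$ stay fixed.

\begin{lemma}\label{lem:flat}
The class of $R(p,\lambda)$ in $H_3(U,\sigma_p)$ is independent of $\rho$, $a$, $\epsilon$ and $P$. In a simultaneous toric model, the classes of $R(p(t),\lambda(t))$ are parallel.
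\end{lemma}
\begin{proof}
Since $H_3(V)=0$, the chain $\rho$ is unique up to boundaries. The set $G\cap P^\circ$ is a disc with finitely many points removed, so the allowed pairs $(a,\epsilon)$ form a path connected set. Moving $(a,\epsilon)$ makes $\tau$ sweep out a chain in $T\cap V$. This chain is added to both $c$ and $\rho$, and so cancels. Finally, any two choices of $P$ contain a third.

The second claim is local on the base. There we can choose $u,v,w$ to depend holomorphically on the parameters, so that the sets $V$ form a product family. We can also keep $z(a)$ and $\epsilon$, and hence $\tau$, constant. Then $c$ varies continuously with fixed boundary. The class of $\rho$ is parallel because it is the only element of $H_3(V,\tau)$ with boundary $[\tau]$.
\end{proof}

\subsection{The period of a thimble}
\begin{proposition}\label{prop:period}
We have $\int_{R(p,\lambda)}\Omega=\lambda$.
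\end{proposition}
\begin{proof}
The parametrization of $c$ gives $\int_c\Omega=\lambda+\ell$, so we must show that $\int_\rho\Omega=\ell$. On $P$, write
\[
(2\pi i)^3\,\Omega=g\,dw\wedge\frac{du}{u}\wedge\frac{dv}{v}
\]
with $g$ holomorphic. Let $\Phi$ be the holomorphic function on $P$ with $\partial\Phi/\partial w=g$ and $\Phi|_{w=0}=0$. The form
\[
\eta=\Phi\,\frac{du}{u}\wedge\frac{dv}{v}=\frac{\Phi}{w}\,w'\,du\wedge\frac{dv'}{v'}
\]
is holomorphic on all of $V$, and $d\eta=(2\pi i)^3\Omega$.

Computing the double residue of $\Omega$ along $G$ in the two coordinate systems gives $g\,dw=dz/z$ on $G$. Thus $\Phi(a)=2\pi i\ell$. Since $x/u$ and $y/v$ are units, the restriction of $\eta$ to $Q$ has the form $\Psi\,\frac{dx}{x}\wedge\frac{dy}{y}$, with $\Psi$ holomorphic and $\Psi(a)=\Phi(a)$. The formulas of Stokes and Cauchy now give
\[
(2\pi i)^3\int_\rho\Omega=\int_\tau\eta=(2\pi i)^2\,\Phi(a)=(2\pi i)^3\ell.\qedhere
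\]
\end{proof}

\subsection{The cohomology of $U$}
Let $W\subset T$ be the union of the tori $\sigma_p$. It is a finite complex of dimension at most two, so the map $H^3(U,W)\to H^3(U)$ is surjective. Choose one thimble for each contact point.

\begin{proposition}\label{prop:detect}
Suppose that the toric model is rational. If $\alpha\in H^3(U,W)$ restricts to zero in $H^3(T,W)$ and vanishes on the chosen thimbles, then $\alpha=0$.
\end{proposition}
\begin{proof}
We first show that the thimbles of level $k$ generate $H_3(U^k,U^{k-1})$. The Thom isomorphism gives $H_j(U^k,U^{k-1})\cong H_{j-2}(E_k^\circ)$, compatibly with passing to open subsets of $U^k$. Modulo $U^{k-1}$, a thimble of level $k$ equals $-\rho$. By \eqref{eq:local}, the boundary map
\[
H_3(V,V\setminus E_k)\to H_2(V\setminus E_k)=\ZZ[\tau]
\]
is an isomorphism. Hence $\rho$ corresponds to a generator of $H_1(V\cap E_k)$. As the contact point varies, these classes generate $H_1(E_k^\circ)$ by (c): this is immediate if $Z_k$ is a point, and if $Z_k\cong\PP^1$ it holds because the first homology of a punctured sphere is generated by loops around the punctures.

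The group $H_2(U^k,U^{k-1})\cong H_0(E_k^\circ)$ is free. By universal coefficients, a class in $H^3(U^k,U^{k-1})$ which vanishes on the thimbles of level $k$ is therefore zero.

Suppose inductively that $\alpha$ restricts to zero on $(U^{k-1},W)$. By the exact sequence of a triple, its restriction to $(U^k,W)$ comes from a class in $H^3(U^k,U^{k-1})$. That class vanishes on the thimbles of level $k$, because $\alpha$ does, so it is zero. For $k=n$ we obtain $\alpha=0$.
\end{proof}

\section{Torelli for log Calabi--Yau threefolds}
\subsection{Torelli for families with a simultaneous toric model}
\begin{theorem}\label{thm:simultaneous}
Let $(\cY,\cD)\to B$ be a family of threefolds with a simultaneous rational toric model, and let $\gamma\colon[0,1]\to B$ be any path. If $\gamma_*$ preserves $F^3H^3(U,\CC)$, then there is an isomorphism between the pairs over $\gamma(0)$ and $\gamma(1)$ which induces $\gamma_*$ on $H^3(U,\ZZ)$.
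\end{theorem}
\begin{proof}
A subscript $t$ denotes the fiber over $\gamma(t)$. For each contact point $p$ at $t=0$, choose a continuous function $\lambda_p(t)$ such that $e^{2\pi i\lambda_p(t)}$ is the position of $p(t)$. Put $R_p(t)=R(p(t),\lambda_p(t))$.

\smallskip
{\bf Step 1:} \emph{We may assume that $\lambda_p(0)=\lambda_p(1)$ for all $p$.}
Let $m_p$ be integers with $\prod_pz_p^{m_p}=1$ in $M$. Then $\sum m_p\sigma_p$ bounds a $3$-chain $c_0$ in $T$, and $c_0+\sum m_pR_p(t)$ is a cycle in $U_t$. Its class is parallel by Lemma~\ref{lem:flat}. By Proposition~\ref{prop:period}, its period is
\[
\int_{c_0}\Omega+\sum_pm_p\lambda_p(t).
\]
Lemma~\ref{lem:form} says that this period has the same value at $t=0$ and $t=1$. Therefore $z_p\mapsto\lambda_p(1)-\lambda_p(0)$ defines a homomorphism on the subgroup of $M$ generated by the $z_p$. Since $\CC$ is divisible, it extends to a homomorphism $\xi\colon M\to\CC$.

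Pull the family back to $B\times T$, and over $(b,g)$ compose the map $\cY_b\to\bar Y$ with translation by $g$. This is again a simultaneous rational toric model. Recalling that $T=\Hom(M,\CC^\times)$, replace $\gamma$ by the path $t\mapsto(\gamma(t),e^{-2\pi it\xi})$. The pairs and the parallel transport are unchanged, while $\lambda_p(t)$ becomes $\lambda_p(t)-t\,\xi(z_p)$. This takes equal values at $t=0$ and $t=1$.

\smallskip
{\bf Step 2:} \emph{The toric models at $t=0$ and $t=1$ now have the same centers.}
Suppose that the first $k-1$ centers agree, so that $Y_0^{k-1}=Y_1^{k-1}$. A contact point of a given level is determined by its double curve and its position. So Step~1 gives $p(0)=p(1)$ for all contact points of level at most $k$. If the $k$-th center is a point, there is nothing more to prove.

Otherwise, the $k$-th center is a smooth rational curve $C_t$ in a component $S_t$ of $D_t^{k-1}$, and $S_0=S_1$. By (b), the surface $S_t$ is an iterated blowup of a fixed toric surface at contact points of level less than $k$. Thus $H^2(S_t)$ is generated by classes pulled back from the toric surface and by the total transforms of the exceptional curves. These classes are parallel, and each returns to itself at $t=1$ because $p(0)=p(1)$. Hence parallel transport is the identity on $H^2(S_0)$, and $[C_0]=[C_1]$.

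Let $r$ be the number of contact points of level $k$. The double curves on $S_0$ form an anticanonical divisor, so $-K_{S_0}\cdot C_0=r$. By adjunction,
\[
C_0\cdot C_1=C_0^2=r-2.
\]
But the irreducible curves $C_0$ and $C_1$ have $r$ contact points in common. If they were distinct, we would have $C_0\cdot C_1\geq r$. So $C_0=C_1$.

By induction we obtain an isomorphism $(Y_0,D_0)\cong(Y_1,D_1)$ over $\bar Y$. We use it to identify the two pairs, and write $U=U_0=U_1$.

\smallskip
{\bf Step 3:} \emph{Under this identification, $\gamma_*$ is the identity.}
Parallel transport acts on $H^3(U,W)$, since $W\subset T$ is independent of $t$. It fixes the restriction of any class to $(T,W)$, since $T\subset U_t$ is a constant subfamily. It also fixes the homology class of each $R_p(0)$: by Lemma~\ref{lem:flat} this is carried to the class of $R_p(1)$, which is the thimble of the same point with the same logarithm. So for every $\alpha\in H^3(U,W)$, Proposition~\ref{prop:detect} applies to $\gamma_*\alpha-\alpha$, and gives $\gamma_*\alpha=\alpha$. Since $H^3(U,W)$ surjects onto $H^3(U)$, the proof is complete.
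\end{proof}

\subsection{Generic Torelli}
We use the following standard facts (see \cite[Section~I.1]{Kollar}). The relative Hilbert scheme of a projective morphism has countably many irreducible components, each proper over the base. Isomorphisms between fibers of two families of pairs, identified with their graphs, form a locally closed subset of the relative Hilbert scheme of the product. Both facts hold over an analytic base as well, since a projective family is locally pulled back from an algebraic one.

\begin{lemma}\label{lem:spread}
Let $(\cY,\cD)\to B$ be a family of threefolds. There is a countable union $N\subset B$ of proper closed subvarieties with the following property. Suppose that $b_1,b_2\notin N$, that $(\cY_{b_1},\cD_{b_1})$ has a rational toric model, and that $\gamma$ is a path from $b_1$ to $b_2$. Then there are a family $(\cY',\cD')\to B'$ with a simultaneous rational toric model, a path $\gamma'$ in $B'$ from $b_1'$ to $b_2'$, and isomorphisms
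\[
(\cY_{b_i},\cD_{b_i})\cong(\cY'_{b_i'},\cD'_{b_i'}),\qquad i=1,2,
\]
which identify $\gamma_*$ with $\gamma'_*$.
\end{lemma}
\begin{proof}
There are countably many families $(\cY',\cD')\to B'$ over smooth quasiprojective varieties, each with a simultaneous rational toric model, whose fibers include every pair with a rational toric model. To see this, start with the countably many toric pairs and induct on the number of blowups. Given one family, the possible next centers form a locally closed subset of its relative Hilbert scheme. Partition this subset into countably many smooth quasiprojective varieties, and blow up the universal center over each of them.

For each of these families, consider the space of triples $(b,b',f)$, where
\[
f\colon(\cY_b,\cD_b)\to(\cY'_{b'},\cD'_{b'})
\]
is an isomorphism. Compactify $\cY'\to B'$ to a morphism of projective varieties, and take closures in the relative Hilbert scheme of its product with $\cY\to B$. This shows that the triples fall into countably many sets $I\setminus J$, where $I$ is irreducible and proper over $B$, and $J\subsetneq I$ is a closed subvariety.

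If $I\to B$ is not surjective, we put its image into $N$. If it is surjective, we set $d=\dim I-\dim B$ and put into $N$ the locus where the fiber of $J\to B$ is nonempty of dimension at least $d$. This locus is closed, by properness and semicontinuity of fiber dimension. It is not all of $B$, since $\dim J<\dim I$.

Now let $b_1,b_2,\gamma$ be as in the statement. By hypothesis, $b_1$ lies in the image of some $I$, and this $I$ surjects onto $B$ because $b_1\notin N$. Let $\tilde B$ be the universal cover of $B$. It is connected and locally irreducible, hence irreducible. Lift $\gamma$ to a path in $\tilde B$ from $\tilde b_1$ to $\tilde b_2$, and choose an irreducible component $\tilde I$ of $I\times_B\tilde B$ which surjects onto $\tilde B$. Let $\tilde J\subset\tilde I$ be the preimage of $J$.

All fibers of $\tilde I\to\tilde B$ have dimension at least $d$. By the choice of $N$, the set $\tilde I\setminus\tilde J$ therefore has points over both $\tilde b_1$ and $\tilde b_2$. It is path connected, being the complement of a proper analytic subset in an irreducible space. Join two such points by a path in it. The image of this path in $B$ is homotopic to $\gamma$ with fixed endpoints, because $\tilde B$ is simply connected. Let $\gamma'$ be its image in $B'$. The pullbacks of the two families to $I\setminus J$ are isomorphic by construction, and this identifies $\gamma_*$ with $\gamma'_*$.
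\end{proof}

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:main} holds, with \textup{(2)} meaning that $b_1,b_2\notin N$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:spread}. Isomorphisms of pairs respect the Hodge filtration, so $\gamma'_*$ preserves $F^3$. By Theorem~\ref{thm:simultaneous}, the map $\gamma'_*$ is induced by an isomorphism of pairs. Hence so is $\gamma_*$.
\end{proof}

\begin{remark}\label{rem:projective}
Suppose that $\cY\to B$ is only smooth and proper, with projective fibers. In the algebraic case it is projective over a dense Zariski open subset of $B$. We can move $\gamma$ into this subset and apply Corollary~\ref{cor:main} there.

In the analytic case, replace $B$ by $\tilde B$. One fiber is rational, so all fibers have $h^{0,2}=0$. Line bundles therefore extend to nearby fibers, and the morphism is locally projective. The class of a local polarization extends to a parallel class over all of $\tilde B$, and the corresponding Hilbert polynomial is constant on each component of the relative Hilbert space. So these components are still proper over the base, which is all that the proof of Lemma~\ref{lem:spread} requires. The theorem follows, with the excluded closed analytic subsets now taken in $\tilde B$.
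\end{remark}

\end{document}
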